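\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\ZP{\Z^{d}_{+}}
\def\hau{\mathcal{H}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}
\def\osc{\operatorname{Osc}}
\def\var{\operatorname{Var}}
\def\dist{\operatorname{dist}}
\def\Hdim{\dim_{\rm H}}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Variation and exact pointwise regularity of Davenport series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11K55, 26A16, 26A45, 28A78, 28A80}

\begin{document}

\begin{abstract}
We show that, for $1\leq\gamma<2$, the $\gamma$-variation of a normally convergent Davenport series $\sum a_n\{nx\}$ is comparable with the sum of the $\gamma$-th powers of its jumps, and we extend this result to several variables. The frequencies are arbitrary. We deduce a zero--full law for the pointwise moduli of continuity, the increasing part of the $p$-spectrum, including for series with nonsummable coefficients, and the validity of the multifractal formalism on that part.
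\end{abstract}

\maketitle

\section{Introduction}

Write $\{x\}=x-\lfloor x\rfloor-1/2$ for $x\notin\Z$ and $\{x\}=0$ for $x\in\Z$, and let $\ZP$ be the set of nonzero vectors of $\Z^d$ whose first nonzero coordinate is positive. A {\em Davenport series} is an expansion with real coefficients of the form
\begin{equation}\label{eq:dav}
f(x)=\sum_{n\in\ZP}a_n\{n\cdot x\},\qquad x\in\R^d.
\end{equation}
Such series appear in the work of Riemann, Hecke and Davenport~\cite{Dav}. Their multifractal analysis was undertaken by S.~Jaffard~\cite{JDav} for $d=1$, and by A.~Durand and S.~Jaffard~\cite{DJ} for arbitrary $d$. These works determine the pointwise regularity of particular functions, and of series whose frequencies are very sparse.

A guiding idea of~\cite{DJ} is that Davenport series are deterministic analogs of L\'evy processes and fields, since both are sums of compensated jumps. For a L\'evy process without Gaussian part, the sizes of the jumps govern the regularity exactly. The $\gamma$-variation is finite, for $1\leq\gamma<2$, if and only if the $\gamma$-th powers of the jumps are summable (J.~Bretagnolle~\cite{Bre}). A test of the same type decides which powers are pointwise moduli of continuity~\cite{BDM}, and the spectrum of singularities depends only on the Blumenthal--Getoor index~\cite{JLevy,Dur}. The proofs rest on independence. The jumps of a Davenport series, on the other hand, are located at rational numbers whose denominators may be related in any way.

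Our aim is to prove that the analogy nevertheless holds with the same precision. In one variable, the main result states that, for every summable sequence $(a_n)$ and every $\gamma\in[1,2)$,
\begin{equation}\label{eq:main}
\sup_{0=t_0<\dots<t_k=1}\ \sum_{i=1}^k|f(t_i)-f(t_{i-1})|^\gamma
\ \asymp\ \sum_{q=1}^\infty\ph(q)\Bigl|\sum_{l=1}^\infty a_{lq}\Bigr|^\gamma,
\end{equation}
where $\ph$ is Euler's function and the constants depend only on $\gamma$. This fails for $\gamma=2$. The multivariate form of~\eqref{eq:main} enables us to treat several problems raised in~\cite[Section~9]{DJ}, under a condition on the size of the coefficients alone: the almost everywhere optimality of the bound given by the jumps, the linearity of the spectrum up to its maximum, the $p$-exponents of series with nonsummable coefficients, and the multifractal formalism. On the last two problems, see also~\cite{Saes}, and~\cite{JLZ} where the formalism is studied for series with geometric frequencies.

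A difficulty pointed out in~\cite{DJ} is that exact statements involve the Duffin--Schaeffer conjecture. That conjecture has since been proved by D.~Koukoulopoulos and J.~Maynard~\cite{KM}, and its version for linear forms by F.~Ram\'irez~\cite{Ram}. Our arithmetic input is a signed and smoothed relative of the variance bound of Koukoulopoulos, Maynard and D.~Yang~\cite[Theorem~2]{KMY}. We prove it in full, by combining a Mellin transform with the minimal counterexample method of B.~Green and A.~Walker~\cite{GW}, as developed by M.~Hauke-Treuer, S.~Vazquez and Walker~\cite{HVW}. Such an estimate concerns an average at one scale and loses a small power. The point of~\eqref{eq:main} is that it holds for every partition, with no loss.

Section~\ref{sec:index} introduces the index of a Davenport series. The results on variation, on moduli of continuity and on multifractal analysis are stated in Sections~\ref{sec:var}, \ref{sec:mod} and~\ref{sec:multi}, and their limits are discussed in Section~\ref{sec:concl}. The arithmetic estimates are established in Section~\ref{sec:arith}, and the theorems are proved in Sections~\ref{sec:pfvar}--\ref{sec:pfmulti}.

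\section{Jumps and index of a Davenport series}\label{sec:index}

We let $\T^d=\R^d/\Z^d$, and $\mu$, $\tau$ and $\zeta$ denote the M\"obius, divisor and Riemann zeta functions. Balls are open, and $2B$ is the ball concentric with $B$ with twice its radius.

Each $q\in\ZP$ is uniquely written $q=bv$, where $b\in\N$ and $v\in\ZP$ is irreducible, that is, has coprime coordinates. Let $\Gamma_q$ be the union of the hyperplanes $\{v\cdot x=k/b\}$ with $\gcd(k,b)=1$. Different vectors $q$ give different hyperplanes. Let $\sigma_q$ be the surface measure on $\Gamma_q$ (the counting measure if $d=1$), and put
\[
w_q=|v|\ph(b),\qquad
\psi_q(x)=\sum_{\substack{k\bmod b\\ \gcd(k,b)=1}}\Bigl\{v\cdot x-\frac kb\Bigr\}.
\]
With $c_b(k)=\sum_{e|b,\,e|k}e\mu(b/e)$ denoting the Ramanujan sum, we have in the sense of distributions
\begin{equation}\label{eq:fourier}
\sigma_q=|v|\sum_{k\in\Z}c_b(k)\,\mathrm{e}^{2\pi ikv\cdot x},
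\qquad
\nabla\psi_q=\frac{q}{|q|}(w_q-\sigma_q).
\end{equation}
In particular, $w_q\geq1$ is the area of $\Gamma_q$ in $\T^d$. The identity $\{bt\}=\sum_{k\bmod b}\{t-k/b\}$ gives
\[
\{bv\cdot x\}=\sum_{e|b}\psi_{ev}(x),\qquad
\psi_{bv}(x)=\sum_{e|b}\mu(b/e)\{ev\cdot x\}.
\]
Thus, when the sum~\eqref{eq:dav} is finite,
\begin{equation}\label{eq:jumps}
f=\sum_{q\in\ZP}A_q\psi_q,\qquad\text{where}\quad A_q=\sum_{l=1}^\infty a_{lq},
\end{equation}
and $f$ has a jump of size $|A_q|$ across $\Gamma_q$. We call $A=(A_q)$ the {\em jump sequence} whenever the series defining it converge absolutely, and we set
\[
\|A\|_\gamma^\gamma=\sum_{q\in\ZP}w_q|A_q|^\gamma .
\]

\begin{df}
The {\em index} of a sequence $a$, and of the series~\eqref{eq:dav}, is
\[
\beta=\inf\Bigl\{\gamma>0\ \Big|\ \sum_{n\in\ZP}|n|\,|a_n|^\gamma<\infty\Bigr\}.
\]
\end{df}

The next lemma identifies $\beta$ as the analog of the Blumenthal--Getoor index.

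\begin{lem}\label{lem:index}
Assume that $\beta<2$. Then $A$ is well defined and $\beta=\inf\{\gamma>0\mid\|A\|_\gamma<\infty\}$. Moreover, the jump sequences $A^N$ of the partial sums over $|n|\leq N$ satisfy $\|A^N-A\|_\gamma\to0$ for all $\gamma>\beta$.
\end{lem}

\begin{proof}
A sequence of finite index decays like a power of $|n|$. Its index is therefore unchanged if the weight $|n|$ is replaced by a weight $|n|^{1+o(1)}$, such as $w_n$ or $|n|\tau(\gcd n)$. Put $a^*_q=\sum_l|a_{lq}|$. For $0<\gamma<2$ we have $(a^*_q)^\gamma\ll\sum_ll|a_{lq}|^\gamma$, by subadditivity if $\gamma\leq1$ and by H\"older's inequality otherwise. Hence
\[
\sum_q|q|(a^*_q)^\gamma\ll\sum_n|n|\tau(\gcd n)|a_n|^\gamma,
\]
and $a^*$ has the same index as $a$. In particular $(a^*)^*$ is finite, which justifies the M\"obius inversion $a_n=\sum_l\mu(l)A_{ln}$. So $|A|\leq a^*$ and $|a|\leq A^*$, and $A$ also has index $\beta$. The last assertion follows by dominated convergence.
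\end{proof}

\section{Variation of Davenport series}\label{sec:var}

\subsection{The one-variable case}

Let $\var_\gamma(f)$ denote the left-hand side of~\eqref{eq:main}.

\begin{thm}\label{thm:one}
Let $d=1$ and $1\leq\gamma<2$. There is a constant $C_\gamma$ such that every Davenport series with coefficients in $\ell^1$ satisfies
\[
\tfrac12\|A\|_\gamma^\gamma\leq\var_\gamma(f)\leq C_\gamma\|A\|_\gamma^\gamma .
\]
\end{thm}

The theorem has arithmetic content even for finite sums.

\begin{cor}
Let $T\subset\N$ be finite and nonempty. Let $\xi_1<\dots<\xi_M$ be the reduced fractions of $[0,1)$ with denominator in $T$, and let $\xi_{M+1}=\xi_1+1$. Then, for $1\leq\gamma<2$ and uniformly in $T$,
\[
\sum_{i=1}^M(\xi_{i+1}-\xi_i)^\gamma\ll M^{1-\gamma}.
\]
\end{cor}

Indeed, $\sum_{q\in T}\psi_q$ has slope $M$ between consecutive fractions, and here $\|A\|_\gamma^\gamma=M$. When $T$ has one element, this is C.~Hooley's theorem on the gaps between reduced residues~\cite{Hoo}. For $\gamma=2$ it is false, the sum being of order $(\log M)/M$ for Farey fractions~\cite{Hall}.

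\subsection{The multivariate case}

For $1\leq p\leq\infty$, let $\|\cdot\|_{p,B}$ be the $L^p$ norm with respect to normalized Lebesgue measure on a ball $B$. For an integer $m\geq0$, put
\[
\osc^m_p(f,B)=\inf\bigl\{\|f-P\|_{p,B}\ \big|\ P\text{ polynomial of degree at most }m\bigr\}.
\]
We use a variant of the multivariate variations studied in~\cite{BB}.

\begin{df}
A {\em packing} is a finite family of balls $B_i=B(x_i,r_i)$, with $x_i\in[0,1]^d$ and $r_i\leq\sqrt d$, such that the balls $2B_i$ are disjoint. We set
\[
\var_{\gamma,p}(f)=\sup\sum_ir_i^{d-1}\osc^0_p(f,B_i)^\gamma,
\]
the supremum being over all packings. The {\em critical exponent} $\gamma_p$ is defined by
\[
\frac1{\gamma_p}=\max\Bigl\{\frac12,\ \frac d{d+1}\Bigl(1-\frac1p\Bigr)\Bigr\}.
\]
\end{df}

Thus $\gamma_p=2$ if $d=1$ or $p\leq2d/(d-1)$, while $\gamma_\infty=1+1/d$.

\begin{thm}\label{thm:var}
Let $1\leq p\leq\infty$. A Davenport series of index $\beta<\gamma_p$ converges in $L^p(\T^d)$, and~\eqref{eq:jumps} holds in that space. For $1\leq\gamma<\gamma_p$,
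\[
\var_{\gamma,p}(f)\asymp\|A\|_\gamma^\gamma,
\]
with constants that depend only on $d$, $p$ and $\gamma$. In particular, the two sides are finite or infinite together.
\end{thm}

A single ball may contain $[0,1]^d$, and $f$ has mean zero. Therefore
\begin{equation}\label{eq:Lp}
\|f\|_{L^p(\T^d)}^\gamma\ll\var_{\gamma,p}(f),
\end{equation}
and the same holds with $\var_\gamma(f)$ when $d=1$. The next result thus shows that the critical exponents in both theorems are the right ones.

\begin{prp}
If $\gamma\geq2$ or $\gamma>\gamma_p$, the ratio $\|f\|_{L^p(\T^d)}/\|A\|_\gamma$ is unbounded on finite Davenport sums.
\end{prp}

\begin{proof}
Let $\gamma\geq2$. Fix an irreducible $v$, and take $A_{bv}=\mu(b)/\ph(b)$ for $b\leq Q$, the other jumps being zero. Put $L=\sum_{b\leq Q}\mu(b)^2/\ph(b)$, which tends to infinity with $Q$. Then $\|A\|_\gamma\leq L^{1/2}$, whereas $|\widehat f(v)|=L/(2\pi)$ by~\eqref{eq:fourier}.

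If $\gamma_p<\gamma<2$, then $d\geq2$ and $(d+1)/\gamma<d(1-1/p)$. Let $f$ be the sum of $\{v\cdot x\}$ over the irreducible vectors $v\in[Q,2Q]^d$, whose number is $\asymp Q^d$. Then $\|A\|_\gamma\asymp Q^{(d+1)/\gamma}$. All the terms are less than $-1/4$ on the cube $(0,1/(8dQ))^d$, so $\|f\|_{L^p(\T^d)}\gg Q^{d(1-1/p)}$.
\end{proof}

\section{Pointwise moduli of continuity}\label{sec:mod}

We now measure the set of points at which a given function $\omega$ fails to be a modulus of continuity of $f$. Let $\hau^{d-1,g}$ be the Hausdorff measure with gauge $r\mapsto r^{d-1}g(r)$.

\begin{df}
A pair $(\omega,g)$ of increasing homeomorphisms of $[0,\infty)$ is {\em $p$-admissible} if $g(r)/r$ is nonincreasing and if, for some $0<\gamma_-\leq\gamma_+<\gamma_p$, the function $\Phi=g\circ\omega^{-1}$ is such that
\begin{equation}\label{eq:Phi}
\Phi(t)/t^{\gamma_-}\ \text{is nondecreasing and}\ \Phi(t)/t^{\gamma_+}\ \text{is nonincreasing.}
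\end{equation}
\end{df}

\begin{thm}\label{thm:law}
Let $1\leq p\leq\infty$ and $m\geq1$, let $f$ be a Davenport series of index $\beta<\gamma_p$, and let $(\omega,g)$ be $p$-admissible. Put
\[
L(x)=\limsup_{r\to0}\frac{\osc^m_p(f,B(x,r))}{\omega(r)} .
\]
\begin{enumerate}
\item[(i)] If $\sum_qw_q\Phi(|A_q|)<\infty$, then $\hau^{d-1,g}(\{L>0\})=0$.
\item[(ii)] If $\sum_qw_q\Phi(|A_q|)=\infty$, then $\hau^{d-1,g}(\{L=\infty\}\cap W)=\hau^{d-1,g}(W)$ for every open set $W$.
\end{enumerate}
\end{thm}

Part~(i) says that accumulations of small jumps do not affect the test, even by a logarithmic factor. Part~(ii) says that large jumps remain visible in $L^1$ averages, although they could be canceled by their neighbors. For $g(r)=r$ we obtain the counterpart of the test of~\cite{BDM} for L\'evy processes.

\begin{cor}
Let $\beta<\gamma_p$ and $h>1/\gamma_p$. Then $\limsup_{r\to0}r^{-h}\osc^1_p(f,B(x,r))$ is zero almost everywhere if $\|A\|_{1/h}<\infty$, and infinite almost everywhere otherwise.
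\end{cor}

For instance, take $h=1$ and use Theorem~\ref{thm:one}. A one-variable series of index less than two either has bounded variation or is differentiable almost nowhere.

\section{Consequences for multifractal analysis}\label{sec:multi}

\subsection{The $p$-spectrum}

Following~\cite{CZ}, we write $f\in T^p_\alpha(x)$ if $\|f-P\|_{p,B(x,r)}=O(r^\alpha)$ as $r\to0$ for some polynomial $P$. The {\em $p$-exponent} $h^p_f(x)$ is the supremum of such $\alpha$. We shall use Campanato's classical characterization: if $\alpha$ is not an integer and $m>\alpha$, then
\begin{equation}\label{eq:camp}
f\in T^p_\alpha(x)\iff\osc^m_p(f,B(x,r))=O(r^\alpha).
\end{equation}
If $\beta<\gamma_\infty$, then $a\in\ell^1$ by H\"older's inequality, and $f(x)$ is everywhere the limit of the means of $f$ on $B(x,r)$. In that case $h^\infty_f$ is the usual H\"older exponent. For an open set $W$, put
\[
E^p_f(h)=\{x\mid h^p_f(x)=h\},\qquad d^p_f(h,W)=\Hdim(E^p_f(h)\cap W).
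\]

\begin{thm}\label{thm:spec}
Let $1\leq p\leq\infty$, and let $f$ be a Davenport series of index $\beta\in(0,\gamma_p)$. Then $h^p_f=1/\beta$ almost everywhere and, for every nonempty open set $W$,
\[
\forall h\in[0,1/\beta]\qquad d^p_f(h,W)=d-1+\beta h .
\]
If $0<h<1/\beta$, then $\hau^{d-1+\beta h}(E^p_f(h)\cap W)=\infty$.
\end{thm}

For example, the multivariate Hecke series $\sum_n\pm\{n\cdot x\}/|n|^s$ proposed in~\cite{DJ} have index $(d+1)/s$, whatever the signs. For $p\leq2d/(d-1)$ the theorem applies as soon as $s>(d+1)/2$, whereas the coefficients are summable only for $s>d$.

\subsection{The multifractal formalism}

The formalism predicts that the spectrum is the Legendre transform of a scaling function, see~\cite{JWav}. Fix $m\geq1$. The scaling function based on oscillations is
\[
\eta(t)=\liminf_{r\to0}\frac1{\log r}\log\int_{\T^d}\osc^m_p(f,B(x,r))^t\,\dd x,\qquad t\in\R.
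\]
For the version based on wavelet leaders, take an orthonormal wavelet basis whose scaling function and wavelets $\Psi^{(i)}$ are continuous and compactly supported, the wavelets being orthogonal to affine functions. For a dyadic cube $\lambda=2^{-j}(k+[0,1)^d)$, put
\[
c^{(i)}_\lambda=2^{dj}\int f(x)\Psi^{(i)}(2^jx-k)\,\dd x,\qquad
D_\lambda=\sup_{i,\ \lambda'\subset3\lambda}|c^{(i)}_{\lambda'}|.
\]
The leader scaling function is defined like $\eta$, with $r=2^{-j}$ and with the oscillation replaced by $D_{\lambda_j(x)}$, where $\lambda_j(x)$ is the dyadic cube of side $2^{-j}$ containing $x$.

\begin{thm}\label{thm:form}
Under the assumptions of Theorem~\ref{thm:spec}, we have $\eta(t)\leq\min\{t/\beta,1\}$ for all $t\in\R$. Equality holds for $0\leq t<\gamma_p$, and for all $t\geq0$ if $p=\infty$. Consequently,
\[
\forall h\in[0,1/\beta]\qquad d^p_f(h,W)=\inf_{t\in\R}\,(d+ht-\eta(t)).
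\]
If $p=\infty$, the same statements hold for the leader scaling function.
\end{thm}

\section{Concluding remarks and open problems}\label{sec:concl}

\subsection{Exponents outside $[0,1/\beta]$}

The index does not determine the spectrum beyond $1/\beta$. Indeed, for a noninteger $s>2$, Hecke's function $\sum_n\{nx\}/n^s$ has no exponent larger than $s/2$, but it acquires one when $\zeta(s)\{x\}$ is subtracted, see~\cite[Section~9]{DJ}. We do not know which decreasing parts are possible. Nor do we describe the negative $p$-exponents that unbounded series may have.

\subsection{Large indices}

Theorems~\ref{thm:var}--\ref{thm:form} say nothing when $\beta\geq\gamma_p$. In particular, they do not cover the sparse series of~\cite{DJ} with slowly decaying coefficients. It would be interesting to find substitutes at the critical exponent. For instance, which logarithmic strengthening of the condition $\|A\|_2<\infty$ ensures that $\var_2(f)$ is finite?

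\section{Distribution of the jump hyperplanes}\label{sec:arith}

In this section, implied constants depend only on $d$, on the exponents and on the test functions. In the first two subsections, $m$ and $n$ are positive integers, $[m,n]$ is their least common multiple, $\ell$ is a prime and $v_\ell$ is the $\ell$-adic valuation. For $T\subset\N$, we write $\ph(T)=\sum_{n\in T}\ph(n)$.

\subsection{A sum involving least common multiples}

Fix $\alpha\in(0,1)$, and put $s=1-\alpha/2\in(1/2,1)$ and
\[
h_\ell=1+4\ell^{\alpha-1},\qquad
H(m,n)=\prod_{\ell\,:\,v_\ell(m)\neq v_\ell(n)}h_\ell,\qquad
\kappa(m,n)=\frac{H(m,n)}{[m,n]^\alpha}.
\]
The following lemma is a variant of the bilinear estimates of~\cite{KMY,HVW}. Steps~2 and~3 of its proof follow the method of~\cite{GW,HVW}.

\begin{lem}\label{lem:lcm}
For all finite sets $T,T'\subset\N$,
\[
\Sigma(T,T'):=\sum_{m\in T}\sum_{n\in T'}\ph(m)\ph(n)\kappa(m,n)\ll(\ph(T)\ph(T'))^s .
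\]
\end{lem}

\begin{proof}
{\em Step 1.} We first find a constant $C_1$ such that, for all $T$ and all $N\in\N$,
\begin{equation}\label{eq:single}
\sum_{m\in T}\ph(m)\kappa(m,N)\leq C_1N^{-\alpha/2}\ph(T)^s .
\end{equation}
Fix $k>2/\alpha$. The product $\Pi=\prod_\ell(1+(h_\ell^k-1)/\ell)$ converges. Write $m^*=m/\gcd(m,N)$. The condition $m^*=e$ means that $v_\ell(m)=v_\ell(Ne)$ if $\ell\mid e$, and $v_\ell(m)\leq v_\ell(N)$ otherwise. Since $\sum_{j<i}\ph(\ell^j)=\ell^{i-1}$ for $i\geq1$, multiplicativity gives
\[
\sum_{m^*=e}\ph(m)H(m,N)^k\leq\Pi Ne\prod_{\ell|e}h_\ell^k .
\]
Expanding $\prod_{\ell|e}(1+(h_\ell^k-1))$ shows that its sum over $e\leq X$ is at most $\Pi X$. Hence, for all $X>0$,
\[
\sum_{m^*\leq X}\ph(m)H(m,N)^k\leq\Pi^2NX^2 .
\]
Now put $G(m)=N^\alpha\kappa(m,N)=H(m,N)/(m^*)^\alpha$. Splitting according to the integer $j\geq0$ for which $2^j\leq H(m,N)<2^{j+1}$, we get
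\[
\ph(\{G>t\})\ll\sum_{j\geq0}2^{-jk}N(2^j/t)^{2/\alpha}\ll Nt^{-2/\alpha}.
\]
So $\sum_{m\in T}\ph(m)G(m)\ll\int_0^\infty\min\{\ph(T),Nt^{-2/\alpha}\}\,\dd t\ll N^{\alpha/2}\ph(T)^s$, which is~\eqref{eq:single}.

{\em Step 2.} For a finite set $P$ of primes, let $C(P)$ be the best constant in the lemma for sets of integers with all prime factors in $P$. Thus $C(\emptyset)=1$. Take two such nonempty sets $T,T'$ and a prime $\ell\in P$. Put $T_i=\{m\mid\ell\nmid m,\ \ell^im\in T\}$ and $x_i=\ph(\ell^i)\ph(T_i)/\ph(T)$, and define $T'_j$ and $y_j$ in the same way. Then $\sum_ix_i=\sum_jy_j=1$. The pairs with valuations $(i,j)$ at $\ell$ contribute to $\Sigma(T,T')$ the amount
\begin{equation}\label{eq:slice}
\ph(\ell^i)\ph(\ell^j)\kappa(\ell^i,\ell^j)\Sigma(T_i,T'_j)
\leq C(P\setminus\{\ell\})(\ph(T)\ph(T'))^s\lambda_{i-j}(x_iy_j)^s,
\end{equation}
where $\lambda_0=1$ and $\lambda_k=5\ell^{-\alpha|k|/2}$ for $k\neq0$. Here we used $(\ph(\ell^i)\ph(\ell^j))^{1-s}\leq\ell^{\alpha(i+j)/2}$. Let $\Lambda=\sum_{k\neq0}\lambda_k\ll\ell^{-\alpha/2}$. Since $2s>1$, the Cauchy--Schwarz inequality gives, for any $k$ and any set $I$ of indices,
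\begin{equation}\label{eq:CS}
\sum_{\substack{i,j\in I\\ i-j=k}}(x_iy_j)^s\leq\Bigl(\sum_{i\in I}x_i\Bigr)^s\Bigl(\sum_{j\in I}y_j\Bigr)^s .
\end{equation}
In particular $C(P)\leq(1+\Lambda)C(P\setminus\{\ell\})$. It is therefore enough to bound $C(P)$ when all primes of $P$ exceed a constant $\ell_0$, which will be chosen in terms of $\alpha$ only.

{\em Step 3.} For such $P$, we prove by induction on its cardinality that $C(P)\leq C_0=\max\{1,2C_1^2\}$. Suppose that $\Sigma(T,T')>C_0(\ph(T)\ph(T'))^s$. Give each pair $(m,n)\in T\times T'$ a probability proportional to its term in $\Sigma(T,T')$, and fix $\ell\in P$. By~\eqref{eq:slice} and the induction hypothesis, the valuations at $\ell$ equal $(i,j)$ with probability at most $\lambda_{i-j}(x_iy_j)^s$. Using~\eqref{eq:CS} for $k\neq0$, we infer that
\[
1-\Lambda\leq\sum_i(x_iy_i)^s\leq\max_i(x_iy_i)^{s-1/2}.
\]
Let $i_\ell$ realize the maximum, and put $\delta=\max\{1-x_{i_\ell},1-y_{i_\ell}\}$. Then $(1-\delta)^{s-1/2}\geq1-\Lambda$, so $\delta$ is as small as we wish when $\ell_0$ is large.

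The valuations differ from $(i_\ell,i_\ell)$ with probability at least $1-(1-\delta)^s\geq s\delta$. Exactly one of them differs from $i_\ell$ with probability at most $2\Lambda\delta^s$. Both differ from $i_\ell$ with probability at most $(1+\Lambda)\delta^{2s}$, by~\eqref{eq:CS}. Thus
\[
s\delta\leq2\Lambda\delta^s+(1+\Lambda)\delta^{2s}.
\]
For $\ell_0$ large, the last term is at most $s\delta/2$, and so $\delta\ll\Lambda^{2/\alpha}\ll1/\ell$. Both valuations therefore differ from $i_\ell$ with probability $O(\ell^{-2s})$. We take $\ell_0$ so large that these bounds add up to at most $1/2$.

Put $N=\prod_{\ell\in P}\ell^{i_\ell}$. With probability at least $1/2$, at every prime, one of $m$ and $n$ has the same valuation as $N$. For such a pair, $\kappa(m,n)=N^\alpha\kappa(m,N)\kappa(n,N)$. So~\eqref{eq:single} yields $\Sigma(T,T')\leq2C_1^2(\ph(T)\ph(T'))^s$, a contradiction.
\end{proof}

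\subsection{Mean squares of Ramanujan sums}

Contour integration was applied in~\cite{CK} to sums of Ramanujan sums over an initial interval of moduli. Lemma~\ref{lem:lcm} allows us to treat arbitrary moduli.

\begin{prp}\label{prp:ram}
Let $0<\alpha<1$ and let $u$ be a Schwartz function on $\R$. For all finite $T\subset\N$, all $b_n\in[-1,1]$ and all $K>0$,
\[
\sum_{k\geq1}u\Bigl(\frac kK\Bigr)\Bigl(\sum_{n\in T}b_nc_n(k)\Bigr)^2
=K\int_0^\infty u(t)\,\dd t\,\sum_{n\in T}\ph(n)b_n^2+O\bigl(K^\alpha\ph(T)^{2-\alpha}\bigr).
\]
\end{prp}

\begin{proof}
For $\Re z>1$, we have $\sum_{k\geq1}c_m(k)c_n(k)k^{-z}=\zeta(z)E_z(m,n)$, where
\[
E_z(m,n)=\sum_{e|m}\sum_{e'|n}ee'\mu(m/e)\mu(n/e')[e,e']^{-z}.
\]
This function is entire in $z$, symmetric in $(m,n)$, and is the product of its local factors
\begin{align*}
E_z(\ell^i,\ell^j)&=\ph(\ell^j)\ell^{i(1-z)}(1-\ell^{z-1})&&(i>j\geq0),\\
E_z(\ell^i,\ell^i)&=\ell^{i(2-z)}(1-2/\ell+\ell^{z-2})&&(i\geq1).
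\end{align*}
Hence $E_1(m,n)$ equals $\ph(n)$ if $m=n$, and vanishes otherwise. For $\Re z=\alpha$, the two factors are at most $\ph(\ell^i)\ph(\ell^j)\ell^{-\alpha i}h_\ell$ and $\ph(\ell^i)^2\ell^{-\alpha i}(1+4\ell^{\alpha-2})$ in modulus. As $\prod_\ell(1+4\ell^{\alpha-2})$ converges,
\[
|E_z(m,n)|\ll\ph(m)\ph(n)\kappa(m,n)\qquad(\Re z=\alpha).
\]
The Mellin transform $\widetilde u(z)=\int_0^\infty u(t)t^{z-1}\,\dd t$ is holomorphic for $\Re z>0$ and decays faster than any power in the strip $\alpha\leq\Re z\leq2$. The sum to be evaluated is
\[
\frac1{2\pi i}\int_{\Re z=2}\widetilde u(z)K^z\zeta(z)\sum_{m,n\in T}b_mb_nE_z(m,n)\,\dd z .
\]
Move the line to $\Re z=\alpha$. The pole at $z=1$ gives the main term, and Lemma~\ref{lem:lcm} bounds the new integral.
\end{proof}

\subsection{Three estimates on hyperplanes}

For a finite set $S\subset\ZP$, put $w(S)=\sum_{q\in S}w_q$ and $\sigma_S=\sum_{q\in S}\sigma_q$. Let $N_S(x,r)$ be the number of hyperplanes of $\bigcup_{q\in S}\Gamma_q$ that meet $B(x,r)$. Each of them has area $\gg r^{d-1}$ in $B(x,2r)$, so
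\begin{equation}\label{eq:area}
\sigma_S(B(x,r))\ll r^{d-1}N_S(x,r)\ll\sigma_S(B(x,2r)).
\end{equation}
For an irreducible $v\in\ZP$, put $T_v=\{b\in\N\mid bv\in S\}$ and $M_v=|v|\ph(T_v)$, so that $w(S)=\sum_vM_v$. We write $\theta_\rho=\rho^{-d}\theta(\cdot/\rho)$ for the dilates of a function $\theta$. Finally, we fix a smooth function $\chi\geq0$ with integral one, supported in $B(0,1)$ and bounded away from zero on $B(0,1/2)$.

\begin{lem}\label{lem:L2}
Let $0<\eps<1$ and $\theta\in C_c^\infty(\R^d)$. Put $M=w(S)$ and $\nu=\sum_{q\in S}b_q(\sigma_q-w_q)$, where $b_q\in[-1,1]$. Then, for all $K,\rho>0$,
\[
\sum_{|k|\leq K}|\widehat\nu(k)|^2\ll KM+K^{1-\eps}M^{1+\eps},\qquad
\|\rho\,\nu*\theta_\rho\|_{L^2(\T^d)}^2\ll\rho M+(\rho M)^{1+\eps}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:fourier}, $\widehat\nu(0)=0$, and only the multiples of $v$ in $S$ contribute to $\widehat\nu$ on $\Z v$. Apply Proposition~\ref{prp:ram} to $T_v$, with a Gaussian $u$, with $\alpha=1-\eps$ and with $K/|v|$ in place of $K$. The frequencies in $\Z v$ then contribute $O(KM_v+K^{1-\eps}M_v^{1+\eps})$ to the first sum, and we add over $v$. The second bound follows from the first with $K=2^j/\rho$, $j\geq0$, by Parseval's identity and $|\widehat\theta(\xi)|\ll\min\{1,|\xi|^{-1}\}$.
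\end{proof}

\begin{lem}\label{lem:two}
The set of $x\in\T^d$ with $N_S(x,r)\geq2$ has measure $O((rw(S))^{3/2})$.
\end{lem}

\begin{proof}
We may assume that $rw(S)\leq1$. Write $N_S(\cdot,r)=\sum_vN_v$, where $N_v$ counts the hyperplanes orthogonal to $v$. Each $N_v$ is a function of $v\cdot x$ modulo one, with mean $2rM_v$. These functions are pairwise independent, so $\sum_{v\neq v'}\int N_vN_{v'}\leq4(rw(S))^2$. It remains to prove that $\int N_v(N_v-1)\ll(rM_v)^{3/2}$.

Let $\theta\in C_c^\infty(\R)$ be even, nonnegative and at least one on $[-1,1]$. Put $G(t)=\sum_\xi\theta((t-\xi)/(r|v|))$, where $\xi$ runs over all rationals with reduced denominator in $T_v$. Parseval's identity and Proposition~\ref{prp:ram}, with $u=\widehat\theta^{\,2}$ and $\alpha=1/2$, give
\[
\int_0^1G^2=(rM_v)^2\widehat\theta(0)^2+rM_v\int_\R\theta^2+O((rM_v)^{3/2}).
\]
When $G^2$ is expanded, the diagonal terms contribute exactly the middle term. The other terms contribute at least $\int N_v(N_v-1)$.
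\end{proof}

The next statement is a form of the Duffin--Schaeffer theorem~\cite{KM,Ram}. We include the short deduction from Lemma~\ref{lem:L2}.

\begin{lem}\label{lem:DS}
If $\rho_q\in[0,1]$ and $\sum_qw_q\rho_q=\infty$, then almost every $x$ satisfies $\dist(x,\Gamma_q)<\rho_q$ for infinitely many $q$.
\end{lem}

\begin{proof}
We may assume that each nonzero $\rho_q$ is a power of two. Take a finite set $S$ with $R=\sum_{q\in S}w_q\rho_q\geq1$. Put $S_j=\{q\in S\mid\rho_q=2^{-j}\}$ and $R_j=2^{-j}w(S_j)$. The function $G=\sum_j2^{-j}\sigma_{S_j}*\chi_{2^{-j}}$ has mean $R$. By Lemma~\ref{lem:L2}, the part of its $j$-th term with frequencies $2^i\leq|k|<2^{i+1}$ has squared $L^2$ norm
\[
\ll\bigl(2^{i-j}R_j+2^{(i-j)/2}R_j^{3/2}\bigr)\min\{1,4^{j-i}\}\ll2^{-|i-j|/2}R_jR^{1/2}.
\]
Therefore
\[
\|G-R\|_{L^2(\T^d)}^2\ll R^{1/2}\sum_i\Bigl(\sum_j2^{-|i-j|/4}R_j^{1/2}\Bigr)^2\ll R^{3/2}.
\]
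Outside a set of measure $O(R^{-1/2})$, we thus have $G(x)>0$, and so $\dist(x,\Gamma_q)<\rho_q$ for some $q\in S$. We conclude by letting $R\to\infty$, with $S$ avoiding any given finite set.
\end{proof}

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:var}}\label{sec:pfvar}

In this section, implied constants do not depend on the series or on the packing.

\subsection{Jumps of bounded size}

\begin{prp}\label{prp:restr}
Let $1\leq\gamma<\gamma_p$, and let $f=\sum_{q\in S}A_q\psi_q$ with $S$ finite and $|A_q|\leq1$. For every packing,
\[
\sum_ir_i^{d-1}\osc_p^0(f,B_i)^\gamma\ll w(S).
\]
If $d=1$, this holds for every finite family of disjoint open intervals of $[0,1]$.
\end{prp}

\begin{proof}
Assume that $S\neq\emptyset$, and write $M=w(S)$, $\sigma=\sigma_S$ and $N=N_S$. On $B(x,r)$, the function $f$ is the sum of an affine function with slope at most $M$ and of $N(x,r)$ steps of height at most one. Hence
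\begin{equation}\label{eq:triv}
\forall y,y'\in B(x,r)\qquad|f(y)-f(y')|\leq N(x,r)+2rM .
\end{equation}

{\em Balls with $r_i\leq1/M$.} Since $1\leq\gamma\leq2$ and $N$ takes integer values, \eqref{eq:triv} and~\eqref{eq:area} give
\[
r_i^{d-1}\osc_p^0(f,B_i)^\gamma\ll r_i^{d-1}N(x_i,r_i)^2+r_i^dM
\ll\int_{2B_i}N(y,3/M)\,\dd\sigma(y)+r_i^dM .
\]
If $d=1$, then $N(x_i,r_i)=\sigma(B_i)$ and we may integrate over $B_i$ instead. The doubled balls are used nowhere else in this proof. Now $\sum_ir_i^d\ll1$, and $N(y,3/M)\leq N(x,4/M)$ for all $x\in B(y,1/M)$. Averaging over these $x$ and using~\eqref{eq:area}, we get
\[
\int_{\T^d}N(y,3/M)\,\dd\sigma(y)\ll M\int_{\T^d}N(x,4/M)^2\,\dd x .
\]
By~\eqref{eq:area} again, for every $\rho>0$,
\begin{equation}\label{eq:N}
N(x,\rho)\ll\rho\,\sigma*\chi_{4\rho}(x)=\rho M+\rho\,(\sigma-M)*\chi_{4\rho}(x).
\end{equation}
So $\int N(x,4/M)^2\,\dd x\ll1$ by Lemma~\ref{lem:L2}, and the small balls contribute $O(M)$.

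{\em Balls with $r_i>1/M$.} Fix $\eps\in(0,1)$ with $1/\gamma_p+\eps\leq1/\gamma$. For $j\geq0$, put $\rho_j=2^j/M$ and $f_j=f*\chi_{\rho_j}$, and consider the vector-valued function
\[
U_j=\bigl(\rho_j(\sigma-M)*\chi_{4\rho_j},\ f_j-f_{j+1},\ \rho_j\nabla f_j\bigr).
\]
By~\eqref{eq:fourier}, $\sigma-M$ and the partial derivatives of $f$ are distributions $\nu$ of the kind considered in Lemma~\ref{lem:L2}. The function $\chi-\chi_2$ has integral zero, so it is the divergence of a smooth compactly supported field. Thus each component of $U_j$ is a sum of at most $d$ functions $\rho_j\nu*\theta_{\rho_j}$, with test functions $\theta$ that depend only on $\chi$. The same is true of $\rho_j^{|\kappa|}\partial^\kappa U_j$ for each multi-index $\kappa$ with $|\kappa|\leq d$. Put
\[
G_j^2=\sum_{|\kappa|\leq d}\rho_j^{2|\kappa|}|\partial^\kappa U_j|^2,\qquad
G^2=1+\sum_{j\geq0}2^{-j(1+2\eps)}G_j^2 .
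\]
Lemma~\ref{lem:L2} gives $\int_{\T^d}G_j^2\ll2^{j(1+\eps)}$, and hence $\int_{\T^d}G^2\ll1$.

Let $B$ be a ball of the family, with radius $r\in[\rho_J,\rho_{J+1})$, and put $E=\|G\|_{2,B}\geq1$. For $0\leq k\leq J$, we have $\|G_k\|_{2,B}\leq E\,2^{k(1/2+\eps)}$. The ball $B$ is the union of the balls of radius $\rho_k$ that it contains. Sobolev's inequality on these balls gives $\|U_k\|_{\infty,B}\ll2^{(J-k)d/2}\|G_k\|_{2,B}$. Therefore, for $2\leq u\leq\infty$,
\[
\|U_k\|_{u,B}\ll E\,2^{k(1/2+\eps)}\,2^{(J-k)d(1/2-1/u)} .
\]
Let $c$ be the value of $f_J$ at the center of $B$. For any $j\in\{0,\dots,J\}$, write
\[
f-c=(f-f_j)+\sum_{k=j}^{J-1}(f_k-f_{k+1})+(f_J-c).
\]
We have $|f-f_j|\ll2^j+|U_j|$ by~\eqref{eq:triv} and~\eqref{eq:N}, and $|f_J-c|\ll\|U_J\|_{\infty,B}$ on $B$. It follows that
\[
\|f-c\|_{u,B}\ll2^j+E\sum_{k=j}^J2^{k(1/2+\eps)}\,2^{(J-k)d(1/2-1/u)} .
\]
We use this twice. For $u=p_0=2d/(d-1)$, which is infinite if $d=1$, we take $j=0$. For $u=\infty$, we take $j=\lceil Jd/(d+1)\rceil$. This gives
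\[
\|f-c\|_{p_0,B}\ll E\,2^{J(1/2+\eps)},\qquad
\|f-c\|_{\infty,B}\ll E\,2^{J(d/(d+1)+\eps)} .
\]
The number $1/\gamma_p$ equals $1/2$ for $p\leq p_0$ and is an affine function of $1/p$ for $p\geq p_0$. H\"older's inequality therefore yields
\[
\|f-c\|_{p,B}\ll E\,2^{J(1/\gamma_p+\eps)}\leq E\,(rM)^{1/\gamma}.
\]
As $E^\gamma\leq E^2$, we obtain $r^{d-1}\osc^0_p(f,B)^\gamma\ll M\int_BG^2$. The balls are disjoint, so they contribute $O(M)$ in total.
\end{proof}

\subsection{The upper bounds}

We pass to arbitrary jumps by the argument of Marcinkiewicz. Let $f$ first be a finite sum. For $n\in\Z$, put
\begin{equation}\label{eq:levels}
S_n=\{q\mid2^{-n-1}<|A_q|\leq2^{-n}\},\qquad M_n=w(S_n).
\end{equation}
For a ball $B$, let $o_n=\osc_p^0(2^n\sum_{q\in S_n}A_q\psi_q,B)$. Choose $\gamma'\in(\gamma,\gamma_p)$. We claim that
\begin{equation}\label{eq:interp}
\osc_p^0(f,B)^\gamma\leq\Bigl(\sum_n2^{-n}o_n\Bigr)^\gamma\ll\sum_n2^{-n\gamma}(o_n+o_n^{\gamma'}).
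\end{equation}
This is clear for $\gamma=1$. For $\gamma>1$, denote the right-hand side by $t^\gamma$, where we may assume that $t>0$. Then $2^{-n}o_n\leq t\min\{(2^nt)^{\gamma-1},(2^nt)^{\gamma/\gamma'-1}\}$, and these bounds add up to $O(t)$.

Multiply~\eqref{eq:interp} by $r_i^{d-1}$, sum over a packing, and apply Proposition~\ref{prp:restr} with the exponents $1$ and $\gamma'$. We get
\begin{equation}\label{eq:upper}
\sum_ir_i^{d-1}\osc_p^0(f,B_i)^\gamma\ll\sum_n2^{-n\gamma}M_n\ll\|A\|_\gamma^\gamma .
\end{equation}
By~\eqref{eq:Lp}, finite sums thus satisfy $\|f\|_{L^p(\T^d)}\ll\|A\|_\gamma$. Using this with an exponent in $(\max\{1,\beta\},\gamma_p)$, together with Lemma~\ref{lem:index}, we see that the series~\eqref{eq:dav} and~\eqref{eq:jumps} converge in $L^p$ to the same limit when $\beta<\gamma_p$. Passing to the limit in~\eqref{eq:upper} gives the upper bound of Theorem~\ref{thm:var}.

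Now let $d=1$. Then~\eqref{eq:upper} holds for disjoint intervals, with $p=\infty$. An increment $|f(t_i)-f(t_{i-1})|$ is at most $2\osc^0_\infty(f,(t_{i-1},t_i))$ plus the sizes of the jumps at $t_{i-1}$ and $t_i$. So $\var_\gamma(f)\ll\|A\|_\gamma^\gamma$ for finite sums. Suppose next that $a\in\ell^1$ and $\|A\|_\gamma<\infty$. Since $\gamma<2$, H\"older's inequality gives $\sum_q\tau(q)|A_q|<\infty$. Hence $\sum_qA_q\psi_q$ converges uniformly to a Davenport series with summable coefficients and the same jumps as $f$. A continuous Davenport series with summable coefficients is zero, by a theorem of Haar, see~\cite[Proposition~1]{DJ}. So $f=\sum_qA_q\psi_q$, and the upper bound of Theorem~\ref{thm:one} follows. For the lower bound, take partitions that isolate finitely many jumps. The factor $1/2$ accounts for the two half-jumps at $0$ and $1$. This proves Theorem~\ref{thm:one}.

\subsection{End of the proof}

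We shall use twice the following consequence of the $5r$-covering theorem, applied to doubled balls. Let $g$ be as in an admissible pair, or let $g\equiv1$. Suppose that each point of a set $F\subset[0,1]^d$ is the center of arbitrarily small balls of a family $\mathcal B$. Then
\begin{equation}\label{eq:cover}
\hau^{d-1,g}(F)\ll\sup\sum_ir_i^{d-1}g(r_i),
\end{equation}
where the supremum is over the packings by balls of $\mathcal B$.

\begin{lem}\label{lem:trace}
Let $\beta<\gamma_p$ and $q\in\ZP$. For $\sigma_q$-almost every $x$,
\[
\lim_{r\to0}\osc_p^0(f-A_q\psi_q,B(x,r))=0 .
\]
\end{lem}

\begin{proof}
Let $S$ be a finite set containing $q$, and put $f'=\sum_{q'\notin S}A_{q'}\psi_{q'}$. Fix $\gamma\in(\max\{1,\beta\},\gamma_p)$ and $\delta>0$. By~\eqref{eq:upper} and~\eqref{eq:cover}, the set of $x\in[0,1]^d$ where $\limsup_{r\to0}\osc_p^0(f',B(x,r))>\delta$ has $\hau^{d-1}$-measure
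\[
\ll\delta^{-\gamma}\sum_{q'\notin S}w_{q'}|A_{q'}|^\gamma .
\]
The function $f-A_q\psi_q-f'$ is continuous at $\sigma_q$-almost every point. It remains to let $S$ increase to $\ZP$, and then $\delta\to0$.
\end{proof}

In particular, $\osc^0_1(f,B(x,r))\to|A_q|/2$ for $\sigma_q$-almost every $x$. Let $S$ be finite. We may choose disjoint compact sets $K_q\subset\Gamma_q\cap[0,1]^d$, for $q\in S$, such that $\sigma_q(K_q)\geq w_q/2$ and $\osc_1^0(f,B(x,r))\geq|A_q|/4$ on $K_q$ for all small $r$. For small $r$, a maximal $4r$-separated subset of $K_q$ has $\gg w_qr^{1-d}$ points, and the balls of radius $r$ centered at all these points form a packing. Thus $\var_{\gamma,p}(f)\gg\sum_{q\in S}w_q|A_q|^\gamma$. This completes the proof of Theorem~\ref{thm:var}.

\section{Proof of Theorem~\ref{thm:law}}\label{sec:pflaw}

By periodicity, exceptional sets need only be estimated in $[0,1]^d$. Note also that removing finitely many terms from~\eqref{eq:jumps} leaves a Davenport series with the same index.

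\subsection{The convergence case}

Fix $\gamma\in(\max\{1,\gamma_+\},\gamma_p)$, a packing, and $\lambda>0$. The set $S=\{q\mid|A_q|>\lambda\}$ is finite. By~\eqref{eq:area}, the balls that meet $\bigcup_{q\in S}\Gamma_q$ satisfy $\sum r_i^{d-1}\ll w(S)$. On each of the other balls, $\sum_{q\in S}A_q\psi_q$ is affine. Applying Theorem~\ref{thm:var} to the rest of the series, we obtain
\[
\sum_{i\,:\,\osc^1_p(f,B_i)>\lambda}r_i^{d-1}\ll\sum_qw_q\min\{1,|A_q|/\lambda\}^\gamma .
\]
Take $\lambda=2^k$, multiply by $\Phi(2^{k+1})$ and sum over $k\in\Z$. In view of~\eqref{eq:Phi}, this gives
\begin{equation}\label{eq:orlicz}
\sum_ir_i^{d-1}\Phi\bigl(\osc_p^1(f,B_i)\bigr)\ll\sum_qw_q\Phi(|A_q|),
\end{equation}
with a constant independent of $f$.

Let $0<\delta<1$. A point where $L>\delta$ is the center of arbitrarily small balls $B$, of radius $r$, with $\Phi(\osc^1_p(f,B))\geq\Phi(\delta\omega(r))\geq\delta^{\gamma_+}g(r)$. By~\eqref{eq:cover} and~\eqref{eq:orlicz},
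\[
\hau^{d-1,g}(\{L>\delta\}\cap[0,1]^d)\ll\delta^{-\gamma_+}\sum_qw_q\Phi(|A_q|).
\]
Removing finitely many terms from~\eqref{eq:jumps} changes $L$ only on finitely many sets $\Gamma_q$, which are null since $g(0)=0$. So the right-hand side may be replaced by any of its tails, and~(i) follows.

\subsection{The divergence case: choice of the scales}

We use the notation~\eqref{eq:levels}, so that $\sum_nM_n\Phi(2^{-n})=\infty$. Fix $\gamma$ and $\gamma'$ with $\max\{1,\beta,\gamma_+\}<\gamma'<\gamma<2$. For $j\in\Z$, put $\pi(j)=\max\{2^{\gamma'j},2^{\gamma_-j/2}\}$, and note that $\pi(i+j)\leq\pi(i)\pi(j)$. We call $n$ {\em dominant} if $M_n>0$ and
\[
\forall k\in\Z\qquad M_k\leq M_n\pi(k-n).
\]

Given $k$ with $M_k>0$, choose $n$ that maximizes $M_n/\pi(n-k)$. This is possible because $M_n$ vanishes near $-\infty$ and is $o(2^{\gamma'n})$ near $+\infty$. For every $k'$, we then have $M_{k'}\leq M_n\pi(k'-k)/\pi(n-k)\leq M_n\pi(k'-n)$. So $n$ is dominant, and $M_k\leq M_n/\pi(n-k)$. Moreover, \eqref{eq:Phi} gives $\sum_k\Phi(2^{-k})/\pi(n-k)\ll\Phi(2^{-n})$. It follows that $\sum_nM_n\Phi(2^{-n})$ still diverges when restricted to dominant indices.

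From now on, $n$ is dominant. Put
\[
u_n=\min\{1,M_n\Phi(2^{-n})\},\qquad
\theta_n=u_n\Big/\Bigl(1+\sum_{k\leq n,\ k\text{ dominant}}u_k\Bigr).
\]
Then $\theta_n=o(u_n)$. By the Abel--Dini theorem, $\sum_n\theta_n=\infty$ and $\sum_n\theta_n^{1+c}<\infty$ for all $c>0$. Define $r_n$ by $g(r_n)=\theta_n/M_n$. We have $\Phi(\omega(2r_n))=g(2r_n)\leq2g(r_n)=o(\Phi(2^{-n}))$. Hence $r_n\to0$ and, by~\eqref{eq:Phi},
\begin{equation}\label{eq:small}
\omega(2r_n)=o(2^{-n}).
\end{equation}
Since $g(r)/r$ is nonincreasing, we also have $t_n:=r_nM_n\ll\theta_n\to0$.

Let $X$ be the set of points lying at distance less than $r_n$ from $\bigcup_{q\in S_n}\Gamma_q$ for infinitely many $n$. We use the mass transference principle of~\cite{BV}, in the following form due to D.~Allen and V.~Beresnevich~\cite[Theorem~1]{AB}. Let $g$ be as in an admissible pair, let $(H_j)$ be a sequence of hyperplanes, and let $\rho_j\to0$. If almost every point of a ball $B$ satisfies $\dist(x,H_j)<g(\rho_j)$ infinitely often, then the set of points of $B$ satisfying $\dist(x,H_j)<\rho_j$ infinitely often has the same $\hau^{d-1,g}$-measure as $B$.

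We apply this to those hyperplanes of the sets $\Gamma_q$, $q\in S_n$, that lie within distance one of $B$, with the radii $r_n$. There are finitely many of them for each $n$. The assumption holds by Lemma~\ref{lem:DS}, because $g(r_n)\leq1$ and $\sum_nM_ng(r_n)=\infty$. The measure $\hau^{d-1,g}$ is either infinite on all balls or a multiple of Lebesgue measure. So, for every open set $W$,
\begin{equation}\label{eq:full}
\hau^{d-1,g}(X\cap W)=\hau^{d-1,g}(W).
\end{equation}

\subsection{The divergence case: isolation of the jumps}

It remains to show that $L=\infty$ on $X$, outside a null set. For large $n$, choose an integer $J\geq0$ with $2^{\gamma'J}\asymp t_n^{-1/6}$. Let $S'=\bigcup_{k\leq n+J}S_k$, and write $f=f'+f''$ with $f'=\sum_{q\in S'}A_q\psi_q$. Since $n$ is dominant,
\begin{equation}\label{eq:split}
r_nw(S')\ll t_n^{5/6},\qquad
\sum_{q\notin S'}w_q|A_q|^\gamma\ll M_n2^{-n\gamma}2^{-J(\gamma-\gamma')}\ll M_n2^{-n\gamma}t_n^c,
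\end{equation}
where $c=(\gamma-\gamma')/(6\gamma')\in(0,1/4)$.

By scaling and compactness, there is $c_0>0$, depending only on $d$ and $m$, such that $\osc^m_1(\mathbf 1_H,B(x,2r))\geq4c_0$ whenever the boundary of the half-space $H$ meets $B(x,r)$. Let $Z_n$ be the set of $x\in[0,1]^d$ such that
\[
N_{S'}(x,2r_n)\geq2\qquad\text{or}\qquad\osc^0_1(f'',B(x,2r_n))>c_02^{-n}.
\]
Take a maximal $8r_n$-separated subset of $Z_n$. If one of its points $x$ satisfies the first condition, then $N_{S'}(\cdot,3r_n)\geq2$ on $B(x,r_n)$. By Lemma~\ref{lem:two} and~\eqref{eq:split}, there are $O(r_n^{-d}t_n^{5/4})$ such points. The balls $B(x,2r_n)$ around the other points form a packing. By Theorem~\ref{thm:var} with $p=1$ and~\eqref{eq:split}, their number is $O(r_n^{1-d}M_nt_n^c)$. So $Z_n$ is covered by $O(r_n^{-d}t_n^{1+c})$ balls of radius $8r_n$. Now
\[
\sum_nr_n^{-d}t_n^{1+c}\,r_n^{d-1}g(r_n)=\sum_n\theta_nt_n^c\ll\sum_n\theta_n^{1+c}<\infty,
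\]
and therefore $\limsup Z_n$ is $\hau^{d-1,g}$-null.

Let $x\in X\cap[0,1]^d$ lie outside this set. For infinitely many $n$, the restriction of $f'$ to $B(x,2r_n)$ is an affine function plus a single step, of height greater than $2^{-n-1}$, across a hyperplane that meets $B(x,r_n)$. For these $n$, once $x\notin Z_n$,
\[
\osc^m_p(f,B(x,2r_n))\geq\osc^m_1(f',B(x,2r_n))-\osc^0_1(f'',B(x,2r_n))\geq c_02^{-n}.
\]
Thus $L(x)=\infty$ by~\eqref{eq:small}, and~(ii) follows from~\eqref{eq:full}.

\section{Proof of Theorems~\ref{thm:spec} and~\ref{thm:form}}\label{sec:pfmulti}

Implied constants may now depend on $f$.

\subsection{The spectrum}

Let $0<h\leq1/\beta$ and $g(r)=r^{\beta h}$. If $h'<h$ is close to $h$ and $\omega(r)=r^{h'}$, then $\Phi(t)=t^{\beta h/h'}$ has its exponent in $(\beta,\gamma_p)$. Theorem~\ref{thm:law}(i) and~\eqref{eq:camp} show that $h^p_f\geq h'$ outside a null set. Letting $h'\to h$, we get
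\begin{equation}\label{eq:null}
\hau^{d-1+\beta h}(\{h^p_f<h\})=0 .
\end{equation}
As $h$ is arbitrary, this implies $d^p_f(h,W)\leq d-1+\beta h$ on $[0,1/\beta]$.

In the other direction, we build a continuous function $\Phi$ that is a positive multiple of $t^{\beta-\beta/(j+2)}$ on $[t_{j+1},t_j)$ for each $j\geq0$, where $t_0=\infty$ and $t_j\downarrow0$. Since $\|A\|_\gamma=\infty$ for $\gamma<\beta$, we may choose each $t_{j+1}$ so small that the jumps with size in $[t_{j+1},t_j)$ contribute at least one to $\sum_qw_q\Phi(|A_q|)$. This series then diverges, \eqref{eq:Phi} holds with $\gamma_-=\beta/2$ and $\gamma_+=\beta$, and $\omega=\Phi^{-1}\circ g$ satisfies $\omega(r)=r^{h+o(1)}$ as $r\to0$. By Theorem~\ref{thm:law}(ii) with $m>h$, and by~\eqref{eq:camp},
\[
\hau^{d-1+\beta h}(\{h^p_f\leq h\}\cap W)=\hau^{d-1+\beta h}(W).
\]
Together with~\eqref{eq:null}, this proves Theorem~\ref{thm:spec} for $h>0$.

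Finally, $A$ has infinite support because $\beta>0$. By Lemma~\ref{lem:DS} with a small constant radius on that support, some $\Gamma_q$ with $A_q\neq0$ meets $W$. By Lemma~\ref{lem:trace}, at $\sigma_q$-almost every $x$, the oscillation $\osc^1_p(f,B(x,r))$ has a finite positive limit, so that $h^p_f(x)=0$. Hence $d^p_f(0,W)\geq d-1$.

\subsection{The scaling function}

Let $\beta<\gamma<\gamma_p$. Apply~\eqref{eq:orlicz} with $\Phi(t)=t^\gamma$ to the balls of radius $r$ centered on $(y+4r\Z^d)\cap[0,1]^d$, and average over $y$. This gives
\begin{equation}\label{eq:moment}
\int_{\T^d}\osc^1_p(f,B(x,r))^\gamma\,\dd x\ll r .
\end{equation}
By Jensen's inequality, $\eta(t)\geq t/\gamma$ for $0\leq t\leq\gamma$, and $\eta(t)\leq t/\gamma$ for $t\leq0$. Varying $\gamma$, we obtain $\eta(t)\geq\min\{t/\beta,1\}$ on $[0,\gamma_p)$, and $\eta(t)\leq t/\beta$ for $t\leq0$. If $p=\infty$, the oscillations are bounded, so $\eta(t)\geq1$ for all $t>\beta$.

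Now let $t>0$, and pick $q$ with $A_q\neq0$. By Lemma~\ref{lem:trace}, there is a subset of $\Gamma_q$ of positive area on which $\osc^m_1(f,B(y,r/2))\gg1$ for all small $r$. Its $r/2$-neighborhood has volume $\gg r$, and $\osc^m_p(f,B(x,r))\gg1$ there. Hence $\eta(t)\leq1$. If we had $\eta(t)>th$ for some $h>1/\beta$, then
\[
\sum_{j\geq0}\int_{\T^d}\bigl(2^{jh}\osc^m_p(f,B(x,2^{-j}))\bigr)^t\,\dd x<\infty .
\]
This would give $h^p_f\geq h$ almost everywhere, contrary to Theorem~\ref{thm:spec}. So $\eta(t)\leq t/\beta$.

For $0\leq h\leq1/\beta$, it follows that $d+ht-\eta(t)\geq d-1+\beta h$ for all real $t$, with equality at $t=\beta$. This is the stated Legendre formula.

\subsection{Wavelet leaders}

Let $p=\infty$. The assumptions on the wavelets give $D_{\lambda_j(x)}\ll\osc^1_\infty(f,B(x,C2^{-j}))$ for some constant $C$. So~\eqref{eq:moment} and its consequences hold for the leaders. For the opposite bounds, we claim that
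\begin{equation}\label{eq:leader}
D_\lambda\gg|A_q|\quad\text{whenever $\Gamma_q$ meets the interior of $3\lambda$.}
\end{equation}

Let $H$ be a half-space whose boundary meets $[0,1]^d$. Then $\mathbf 1_H$ has a nonzero wavelet coefficient indexed by a subcube of $[-1,2)^d$. Otherwise, near a point of $\partial H\cap[0,1]^d$, it would agree almost everywhere with a finite sum of continuous functions. These half-spaces form a compact family. So there is a fixed finite family of such coefficients whose largest modulus is bounded away from zero, uniformly in $H$. Now take a point of $\Gamma_q$ interior to $3\lambda$ at which Lemma~\ref{lem:trace} holds, and rescale a small dyadic cube containing it to the unit cube. On any fixed bounded set, $f$ becomes a constant plus $\pm A_q\mathbf 1_H$, up to an error that tends to zero in $L^\infty$ with the size of the cube. This proves~\eqref{eq:leader}.

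A fixed set $\Gamma_q$ meets $\gg2^{j(d-1)}$ dyadic cubes of side $2^{-j}$ in $[0,1)^d$, so the leader scaling function is at most one for $t>0$. Next, let $0<\gamma<\beta$. By Lemma~\ref{lem:DS}, almost every $x$ satisfies $\dist(x,\Gamma_q)<|A_q|^\gamma$ infinitely often. By~\eqref{eq:leader}, we then have $D_{\lambda_j(x)}\gg2^{-j/\gamma}$ for infinitely many $j$. The summation argument of the previous subsection shows that the leader scaling function is at most $t/\gamma$ for $t>0$. Letting $\gamma\to\beta$ completes the proof of Theorem~\ref{thm:form}.

\end{document}
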